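\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\allowdisplaybreaks

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Central diagonal sections of powers of symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex body, sections, volume, Schur concavity, thin shell}

\begin{document}

\begin{abstract}
The volume of the central diagonal section of the $n$-cube is known to increase with $n$ for $n\geq 3$. We show that eventual monotonicity is a property of all origin-symmetric convex bodies: if $K\subset\R^d$ is such a body of volume one, then the volume of $\{x\in K^n: x_1+\dots+x_n=0\}$ is strictly increasing for $n\geq Cd$, where $C$ is an absolute constant. More generally, the volume of $\{x\in K^n:\sum a_ix_i=0\}$ is strictly Schur concave in the squared coordinates of the unit vector $a$ as long as these are at most $c/d$. First we reduce the problem, by Fourier analysis and second order concentration on the sphere, to the sign of a kurtosis. Then we determine this sign by optimal transport: an isotropic random vector $X$ that is uniform in a symmetric convex body satisfies $\Var|X|^2\leq 1.44\,d$, which is below the Gaussian value $2d$.
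\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be an origin-symmetric convex body of volume $1$, and let $K^n\subset(\R^d)^n$ be its $n$th Cartesian power. For a unit vector $a\in\R^n$ put
\[
H(a)=\Big\{(x_1,\dots,x_n)\in(\R^d)^n:\ \sum_{i=1}^n a_ix_i=0\Big\},\qquad
V_K(a)=\vol_{(n-1)d}\big(K^n\cap H(a)\big).
\]
We study the volume $I_K(n)=V_K(n^{-1/2},\dots,n^{-1/2})$ of the \emph{central diagonal section} of $K^n$. It tends to $(2\pi L_K^2)^{-d/2}$ as $n\to\infty$, where $L_K$ is the isotropic constant of $K$, that is, $L_K^{2d}$ is the determinant of the covariance matrix of a uniform random point of $K$.

For $d=1$ these are the central hyperplane sections of the unit cube, and
\[
I(n):=I_{[-1/2,1/2]}(n)=\frac{2\sqrt n}{\pi}\int_0^\infty\Big(\frac{\sin t}{t}\Big)^n dt\longrightarrow\sqrt{\frac6\pi},
\]
see Hensley \cite{H} and Ball \cite{B}. K\"onig and Koldobsky \cite{KK} showed that $I(n)$ does not exceed its limit for $n\geq3$. Bartha, Fodor and Gonz\'alez Merino \cite{BFG} proved that $I(n)$ is strictly increasing for $n\geq 3$, by Laplace's method and rigorous numerics. Their theorem was followed by work on critical sections by Ambrus and G\'argy\'an \cite{AG}, on non-central diagonal sections by Pournin \cite{P}, and on Gaussian cubes by Fodor and Gonz\'alez Merino \cite{FG}.

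For $d\geq2$, the function $V_K$ has been studied for the disc by Oleszkiewicz and Pe\l czy\'nski \cite{OP} and for Euclidean balls by Brzezinski \cite{Br}. Malliaris \cite{M} obtained Schur monotonicity for sections of product measures under convexity assumptions on the Fourier transform. We refer to Nayar and Tkocz \cite{NT} for a survey. These results use either an explicit Fourier transform or a hypothesis on it. This leaves open whether the monotonicity found in \cite{BFG} is an accident of the function $\sin t/t$ or a consequence of convexity.

We prove that convexity and symmetry suffice. Recall that $s\in\R^n$ \emph{majorizes} $s'\in\R^n$ if $s'$ is a convex combination of the vectors obtained by permuting the coordinates of $s$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following hold for every $d\geq1$ and every origin-symmetric convex body $K\subset\R^d$ of volume $1$.
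\begin{enumerate}
\item $I_K(n+1)>I_K(n)$ for all $n\geq d/c$.
\item Let $a,b\in\R^n$ be unit vectors with $\max_i a_i^2\leq c/d$. If $(a_i^2)$ majorizes $(b_i^2)$ and is not a permutation of it, then $V_K(a)<V_K(b)$.
\end{enumerate}
\end{theorem}

In particular, for $n>d/c$ the diagonal direction is a strict local maximum of $V_K$. The bound of K\"onig and Koldobsky also extends to all symmetric bodies.

\begin{corollary}\label{cor}
If $a$ is a unit vector with $\max_i a_i^2\leq c/d$, then
\[
V_K(a)<(2\pi L_K^2)^{-d/2}.
\]
For no $K$ can the right-hand side be replaced by a smaller number independent of $n$.
\end{corollary}

A random vector $X$ in $\R^d$ is \emph{isotropic} if it has mean zero and identity covariance, and \emph{even} if $X$ and $-X$ have the same law. For an isotropic $X$ let
\[
\kappa(X)=d(d+2)-\E|X|^4=2d-\Var|X|^2 .
\]
This quantity vanishes for the standard Gaussian. For even $X$ it is, up to the factor $-1/(8n)$, the first correction at the origin in the classical Edgeworth expansion; see \cite{BM} for the role of this term in monotonicity questions. So Theorem~\ref{main} needs a thin-shell inequality whose constant is \emph{smaller than the Gaussian one}.

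Chen and Klartag \cite{CK} recently found the optimal constants without symmetry. They are $\Var|X|^2\leq 8d$ for log-concave vectors, and a bound asymptotic to $4d$, attained by the simplex, for convex bodies. Neither decides the sign of $\kappa$. The geometric core of this paper is that symmetry does.

\begin{theorem}\label{kurt}
If $X$ is isotropic and uniformly distributed in an origin-symmetric convex body in $\R^d$, then
\[
\Var|X|^2\leq\frac{36}{25}\,d,\qquad\text{that is,}\qquad \kappa(X)\geq\frac{14}{25}\,d .
\]
\end{theorem}

For comparison, the cube has $\Var|X|^2=4d/5$. The constant $c$ in Theorem~\ref{main} is not computed, so for $d=1$ we do not recover the exact threshold $3$ of \cite{BFG}. We also do not know whether the threshold in (1) has to grow with $d$.

In Section~\ref{sec:schur} we show that $\kappa(X)$ governs the effect of balancing the weights as soon as the squared weights are of order $1/d$. Section~\ref{sec:final} contains the proofs of Theorems~\ref{main} and~\ref{kurt} and of Corollary~\ref{cor}. They rest on a thin-shell estimate for even log-concave vectors, which we prove in the Appendix. No computer assistance is needed. Throughout, $C$ denotes a positive absolute constant whose value may change, $G$ is a standard Gaussian vector in $\R^d$, and $\|\cdot\|$ is the Hilbert--Schmidt norm.

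\section{Schur monotonicity for small weights}\label{sec:schur}

In this section $X$ is an even isotropic log-concave random vector in $\R^d$, and $X_1,X_2,\dots$ are independent copies of it. Let
\[
\mathcal S_n(\varepsilon)=\Big\{s\in[0,\varepsilon]^n:\ \sum_i s_i=1\Big\},
\]
and let $F(s)$ be the density of $\sum_i\sqrt{s_i}\,X_i$ at the origin.

\begin{theorem}\label{schur}
There are absolute constants $c_0,C_0>0$ with the following property. If $\varepsilon\leq c_0/d$ and $s\in\mathcal S_n(\varepsilon)$ majorizes $s'$, then
\[
\Big|(2\pi)^{d/2}\big(F(s')-F(s)\big)-\frac{\kappa(X)}{8}\big(|s|^2-|s'|^2\big)\Big|\leq C_0\,\varepsilon d^2\big(|s|^2-|s'|^2\big).
\]
Moreover, $F(1/n,\dots,1/n)\to(2\pi)^{-d/2}$ as $n\to\infty$.
\end{theorem}

We use the following known facts. Each marginal $Y=\langle\theta,X\rangle$ with $|\theta|=1$ has $\E Y^4\leq6$ and density at most $1/\sqrt2$, and each of its moments is bounded by an absolute constant. For every symmetric matrix $M$,
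\begin{equation}\label{quadratic}
\Var\langle MX,X\rangle\leq C\|M\|^2 .
\end{equation}
This is due to Letwin \cite{L}; it is also a special case of the Kannan--Lov\'asz--Simonovits inequality, see \cite{BKL}. By Bourgain's inequality for polynomials \cite{Bo}, $\E Z^4\leq C(\E Z^2)^2$ for $Z=|X|^2-d$.

Finally, write $\|\cdot\|_p$ for the $L^p$ norm with respect to the uniform probability measure on $S^{d-1}$, and $\bar u$ for the mean of $u$. For $d,p\geq2$ and Lipschitz $u$, the logarithmic Sobolev inequality on the sphere gives \cite{AS}
\begin{equation}\label{sphere}
\|u-\bar u\|_p\leq C\sqrt{p/d}\,\|\nabla_S u\|_p .
\end{equation}

We first bound the characteristic function $\varphi(t)=\E\cos\langle t,X\rangle$.

\begin{lemma}\label{majorant}
There is an absolute constant $\beta\geq3$ such that $|\varphi(t)|\leq(1+\beta|t|^2)^{-1/(2\beta)}$ for all $t\in\R^d$.
\end{lemma}

\begin{proof}
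Let $t=r\theta$ with $|\theta|=1$ and $r\geq 0$, and let $Y=\langle\theta,X\rangle$. If $r\leq1$, then $0\leq\varphi(t)\leq1-r^2/2+r^4/4$. On the other hand, for $\beta\geq3$,
\[
(1+\beta r^2)^{-1/(2\beta)}\geq1-\frac{\log(1+\beta r^2)}{2\beta}\geq1-\frac{r^2}{2\sqrt{1+\beta r^2}}\geq1-\frac{r^2}{2}+\frac{r^4}{4},
\]
because $(1+3y)(1-y/2)^2\geq1$ on $[0,1]$.

Let $r\geq1$. Since $Y$ is even and unimodal, it has the law of $RW$, where $W$ is uniform on $[-1,1]$ and $R>0$ is independent of $W$. Then $\E R^2=3$, $\E R^4\leq30$, $\E R^{-1}\leq\sqrt2$, and $\varphi(t)=\E[\sin(rR)/(rR)]$. The Paley--Zygmund inequality gives $\mathbb P(R\geq1)\geq2/15$. Hence
\[
|\varphi(t)|\leq1-\tfrac{2}{15}(1-\sin1)<0.98\qquad\text{and}\qquad|\varphi(t)|\leq\sqrt2/r .
\]
Choose $\beta\geq3$ with $(1+4\beta)^{1/(2\beta)}\leq1/0.98$. The first bound then settles $1\leq r\leq2$. For $r\geq2$ we have $(1+\beta r^2)^{1/(2\beta)}\leq r/1.96\leq r/\sqrt2$, and the second bound applies.
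\end{proof}

The next lemma is an instance of the second order concentration phenomenon of Bobkov, Chistyakov and G\"otze \cite{BCG1,BCG2}. We prove the form that we need by their method.

\begin{lemma}\label{concentration}
Let $k\in C^3[0,\infty)$ satisfy $|k^{(m)}(y)|\leq(1+y)^3$ for $0\leq m\leq3$, and let $f(\theta)=\E k(\langle\theta,X\rangle^2)$. Then
\[
\|f-\E k(G_1^2)\|_p\leq Cp/d\qquad\text{for all }p\geq2 .
\]
\end{lemma}

\begin{proof}
The case $d=1$ is trivial, so let $d\geq2$. Put $h(x)=k(x^2)$ and $g(\theta)=\E h''(\langle\theta,X\rangle)$. On the unit ball, $|g|+|\nabla g|\leq C$, so $\|g-\bar g\|_2\leq C/\sqrt d$ by \eqref{sphere}. The vector field $V(\theta)=\nabla f(\theta)-\bar g\,\theta$ has derivative
\[
DV(\theta)=\Cov\big(XX^T,h''(\langle\theta,X\rangle)\big)+(g(\theta)-\bar g)I .
\]
Pairing the first summand with a symmetric matrix and using \eqref{quadratic}, we see that its Hilbert--Schmidt norm is at most $C$. Therefore, on the sphere, the operator norm of $DV$ is at most $C$, and the mean of $\|DV\|^2$ is at most $C$.

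As $V$ is odd, \eqref{sphere} applied to its coordinates gives $\|V\|_2\leq C/\sqrt d$. Since $|V|$ is $C$-Lipschitz, \eqref{sphere} then gives $\|V\|_p\leq C\sqrt{p/d}$. Now $\nabla_Sf$ is the tangential part of $V$, so one more application of \eqref{sphere} yields $\|f-\bar f\|_p\leq Cp/d$.

It remains to compare the means. Let $\theta$ be uniform on the sphere and independent of $X$ and $G$. Then $\bar f=\E k(|X|^2\theta_1^2)$ and $\E k(G_1^2)=\E k(|G|^2\theta_1^2)$. Let $Z$ be either $|X|^2$ or $|G|^2$, so that $\E Z=d$. By Taylor's formula,
\begin{align*}
\big|\E k(Z\theta_1^2)-\E k(d\theta_1^2)\big|
&\leq\E\big[(Z-d)^2\theta_1^4\big(1+(Z+d)\theta_1^2\big)^3\big]\\
&\leq Cd^{-2}\,\E\big[(Z-d)^2(1+Z/d)^3\big]\leq C/d .
\end{align*}
The last step uses the Cauchy--Schwarz inequality, $\E(Z-d)^4\leq Cd^2$ and $\E Z^6\leq Cd^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schur}]
Write $\rho=|t|^2$ and $\omega(y)=\cos\sqrt y$. Every derivative of $\omega$ is bounded on $[0,\infty)$. For $r\geq0$ set
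\[
\chi(r,t)=\varphi(\sqrt r\,t)=\E\,\omega\big(r\langle t,X\rangle^2\big),\qquad
\gamma(r,t)=e^{-r\rho/2},\qquad\psi=\chi-\gamma .
\]
We often omit the argument $t$, and primes denote derivatives in $r$. For $m\leq3$, both $|\chi^{(m)}|$ and $|\gamma^{(m)}|$ are at most $C\rho^m$.

Fix $i\neq j$, write $s_i=\sigma+u$ and $s_j=\sigma-u$, and let $u$ vary while $s$ stays in $\mathcal S_n(\varepsilon)$. We claim that
\begin{equation}\label{claim}
\Big|(2\pi)^{d/2}\frac{\partial^2F}{\partial u^2}+\frac{\kappa(X)}{2}\Big|\leq C\varepsilon d^2 .
\end{equation}

\smallskip\noindent\emph{An integrable majorant.}
Let $w=\prod_{l\neq i,j}\chi(s_l)$. By Bernoulli's inequality, $1+\beta s_l\rho\geq(1+\beta\varepsilon\rho)^{s_l/\varepsilon}$. Thus Lemma~\ref{majorant} shows that $|w|$, as well as $e^{-\rho/2}$, is at most
\[
\Omega(t)=(1+\beta\varepsilon\rho)^{-N},\qquad N=\frac{1-2\varepsilon}{2\beta\varepsilon}.
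\]
We have $\Omega(t)=\E e^{-\Lambda\rho/2}$, where $\Lambda/(2\beta\varepsilon)$ has the gamma distribution of shape $N$. With $p=(3d+8)/2$ and $c_0$ small,
\[
\E\Lambda^{-p}=(2\beta\varepsilon)^{-p}\frac{\Gamma(N-p)}{\Gamma(N)}\leq\big(2\beta\varepsilon(N-p-1)\big)^{-p}\leq2^p .
\]
Consequently,
\begin{equation}\label{moment}
\int_{\R^d}\rho^{d+4}\,\Omega\,dt=(2\pi)^{d/2}\,\E\Lambda^{-p}\,\E|G|^{2d+8}\leq(2\pi)^{d/2}(Cd)^{d+4}.
\end{equation}
This justifies the inversion formula $F(s)=(2\pi)^{-d}\int\prod_l\chi(s_l)\,dt$, and the limit in the theorem follows from it by dominated convergence. It also allows us to differentiate under the integral sign:
\begin{equation}\label{second}
\frac{\partial^2F}{\partial u^2}=(2\pi)^{-d}\int_{\R^d}P(s_i,s_j)\,w\,dt,
\end{equation}
where
\[
P(r_1,r_2)=\chi''(r_1)\chi(r_2)-2\chi'(r_1)\chi'(r_2)+\chi(r_1)\chi''(r_2).
\]
Let
\[
q=P(0,0)=2\psi''(0)=\tfrac16\big(\E\langle t,X\rangle^4-3\rho^2\big).
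\]
Since $\E\langle G,X\rangle^4=3\E|X|^4$ and $\E|G|^4=d(d+2)$, we get
\begin{equation}\label{mainterm}
(2\pi)^{-d/2}\int_{\R^d}q\,e^{-\rho/2}\,dt=-\frac{\kappa(X)}{2}.
\end{equation}
We compare \eqref{second} with \eqref{mainterm} separately for $\rho\leq\rho_0$ and for $\rho>\rho_0$. Here $\rho_0=\sqrt{c_1d/\varepsilon}$, and $c_1\leq1$ is a small absolute constant, chosen below and before $c_0\leq 1$.

\smallskip\noindent\emph{The range $\rho\leq\rho_0$.}
In this range $\varepsilon\rho\leq1$ and $\eta:=\varepsilon\rho^2/d\leq c_1$. Fix $\rho$, and regard all functions as functions of $\theta=t/|t|$. For $r\leq\varepsilon$ and $m\leq3$, Lemma~\ref{concentration} applied to a constant multiple of $k(y)=y^m\omega^{(m)}(r\rho y)$ gives
\begin{equation}\label{psi}
\|\psi^{(m)}(r)\|_p\leq Cp\,\rho^m/d .
\end{equation}
In particular, $\|q\|_2\leq C\rho^2/d$. Since $\psi(0)=\psi'(0)=0$, we also get $\|\psi(r)\|_p\leq Cp\,r^2\rho^2/d$.

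The expression $P$ vanishes identically when $\chi$ is replaced by $\gamma$. Hence each first partial derivative of $P$ is a fixed linear combination of the differences
\[
\chi^{(m)}(r_1)\chi^{(3-m)}(r_2)-\gamma^{(m)}(r_1)\gamma^{(3-m)}(r_2),\qquad0\leq m\leq3 .
\]
By \eqref{psi}, each of these has $L^2$ norm at most $C\rho^3/d$. Therefore
\begin{equation}\label{Pq}
\|P(s_i,s_j)-q\|_2\leq C\varepsilon\rho^3/d .
\end{equation}

Next, $we^{\rho/2}=e^{\sigma\rho}\prod_{l\neq i,j}\big(1+\psi(s_l)/\gamma(s_l)\big)$, and $\gamma(s_l)>1/2$. The product differs from $1$ by at most $e^Z-1$, where $Z=2\sum_l|\psi(s_l)|$. Since $\sum_l s_l^2\leq\varepsilon$, we have $\|Z\|_p\leq Cp\eta$. If $c_1$ is small enough, then
\[
\|e^Z-1\|_2\leq\sum_{m\geq1}\frac{\|Z\|_{2m}^m}{m!}\leq\sum_{m\geq1}\frac{(2Cm\eta)^m}{m!}\leq C'\eta
\]
with an absolute constant $C'$. Thus $\|we^{\rho/2}-1\|_2\leq C(\varepsilon\rho+\varepsilon\rho^2/d)\leq C$. Together with \eqref{Pq} and the Cauchy--Schwarz inequality, this gives
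\[
\big\|P(s_i,s_j)\,we^{\rho/2}-q\big\|_1\leq C\varepsilon\Big(\frac{\rho^3}{d}+\frac{\rho^4}{d^2}\Big).
\]
Integrating against $e^{-\rho/2}$, we obtain
\begin{equation}\label{bulk}
\int_{\rho\leq\rho_0}\big|P(s_i,s_j)\,w-qe^{-\rho/2}\big|\,dt\leq C(2\pi)^{d/2}\varepsilon d^2 .
\end{equation}

\smallskip\noindent\emph{The range $\rho>\rho_0$.}
Here the same integrand is at most $C\rho^2\Omega\leq C\rho_0^{-(d+2)}\rho^{d+4}\Omega$. Note that $(d/\rho_0)^2=\varepsilon d/c_1$. By \eqref{moment}, the integral over this range is at most
\[
C(2\pi)^{d/2}d^2\,(C_1\varepsilon d)^{(d+2)/2}
\]
with an absolute constant $C_1$. If $C_1c_0\leq1/4$, this is at most $CC_1(2\pi)^{d/2}\varepsilon d^3\,2^{-d}$, and $d\,2^{-d}\leq 1$. Combining this with \eqref{second}, \eqref{mainterm} and \eqref{bulk}, we get \eqref{claim}.

\smallskip
Along our segment, $|s|^2$ equals $2u^2$ plus a constant. Hence $\Phi=(2\pi)^{d/2}F+\kappa(X)|s|^2/8$ is an even function of $u$ whose second derivative is at most $C\varepsilon d^2$ in absolute value. When $|u|$ decreases, $\Phi$ therefore changes by at most $C\varepsilon d^2$ times the decrease of $|s|^2$. By the Hardy--Littlewood--P\'olya lemma, $s'$ is reached from $s$, up to a permutation, by finitely many such moves, and they do not leave $\mathcal S_n(\varepsilon)$. Summing over the moves completes the proof.
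\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:final}

We still need the sign of $\kappa$. Theorem~\ref{even} of the Appendix states that every even isotropic log-concave vector $Y$ in $\R^d$ satisfies
\begin{equation}\label{quoted}
\E|Y|^4\leq d^2+\frac{136}{25}\,d .
\end{equation}
For a convex body we can do better by removing the radial fluctuation. A related passage between bodies and log-concave measures is used in \cite{CK}.

\begin{proof}[Proof of Theorem~\ref{kurt}]
Let $R$ be independent of $X$ with density $r^de^{-r}/d!$ on $(0,\infty)$. The density of $RX$ is proportional to $e^{-\|y\|_K}$, where $\|\cdot\|_K$ is the norm whose unit ball is the given body. Hence $Y=RX/\sqrt{\E R^2}$ is even, isotropic and log-concave. We have $\E R^2=(d+1)(d+2)$ and $\E R^4=(d+3)(d+4)\,\E R^2$, so \eqref{quoted} gives
\[
\E|X|^4\leq d(d+2)\,\frac{(d+1)(d+136/25)}{(d+3)(d+4)} .
\]
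Therefore
\[
\kappa(X)\geq d\,\frac{(d+2)(14d+164)}{25(d+3)(d+4)}\geq\frac{14}{25}\,d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
For a unit vector $a$, the map $(x_i)\mapsto\sum a_ix_i$ has kernel $H(a)$ and is an isometry on $H(a)^\perp$. So $V_K(a)$ is the density at the origin of $\sum a_iU_i$, where the $U_i$ are independent and uniform in $K$. This density does not change under volume preserving linear maps of $K$. We may thus assume that $X=U_1/L_K$ is isotropic, and then
\[
V_K(a)=L_K^{-d}\,F(a_1^2,\dots,a_n^2).
\]
Choose $c\leq c_0$ with $C_0c\leq7/200$. If $s\in\mathcal S_n(c/d)$ majorizes $s'$, then Theorems~\ref{kurt} and~\ref{schur} give
\[
(2\pi)^{d/2}\big(F(s')-F(s)\big)\geq\frac{7d}{200}\big(|s|^2-|s'|^2\big).
\]
The right-hand side is positive unless $s'$ is a permutation of $s$. This proves (2).

Appending zeros to $s$ does not change $F(s)$. Part (1) is thus the case $s=(\frac1n,\dots,\frac1n,0)$ and $s'=(\frac1{n+1},\dots,\frac1{n+1})$. In the same way, a vector $a\in\R^n$ as in the corollary satisfies $V_K(a)\leq I_K(n)$. By (1) and the last statement of Theorem~\ref{schur}, the sequence $I_K(n)$ increases strictly to $(2\pi L_K^2)^{-d/2}$ for $n\geq d/c$. This proves the corollary.
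\end{proof}

\noindent\emph{Remark.} Taking $\varepsilon=1/n$ in Theorem~\ref{schur}, we get for $n\geq d/c$ that
\[
I_K(n+1)-I_K(n)=\frac{(2\pi L_K^2)^{-d/2}}{n(n+1)}\Big(\frac{\kappa(X)}{8}+O\Big(\frac{d^2}{n}\Big)\Big),
\]
with an absolute implied constant. For an interval $\kappa(X)/8=3/20$, which is the leading coefficient found in \cite{BFG}. It matters that $X$ is uniform in a body. If $X$ has independent two-sided exponential coordinates, then $\kappa(X)=-3d$, and Theorem~\ref{schur} shows that the corresponding sequence \emph{decreases} for $n\geq Cd$.

\medskip
\noindent\emph{Remark.} For $K=[-\frac12,\frac12]^d$ we have $I_K(n)=I(n)^d$, and the ratio of $I_K(n)$ to its limit is $\exp(-(3/20+o(1))d/n)$ as $n\to\infty$. So $n\geq Cd$ is the natural range for an argument that compares $I_K(n)$ with its Gaussian limit. A threshold $n_0$ independent of $d$ would give $(2\pi L_K^2)^{-d/2}\geq I_K(n_0)\geq n_0^{-d/2}$, and thus a new proof that $L_K$ is bounded, which is a theorem of Klartag and Lehec \cite{KL}. We leave the existence of such a threshold open, as well as the case of non-symmetric bodies.

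\section*{Appendix}

\begin{theorem}\label{even}
Every even isotropic log-concave random vector $X$ in $\R^d$ satisfies
\[
\Var|X|^2\leq\frac{136}{25}\,d .
\]
\end{theorem}

Products of two-sided exponential laws show that the constant $5.44$ cannot be lowered below $5$.

As in Chen and Klartag \cite{CK}, we combine an $H^{-1}$ inequality with a bound on a Stein kernel. Their kernel comes from the moment map. Ours comes from the Brenier map of the Gaussian measure, through the standard Ornstein--Uhlenbeck construction \cite{NP}, because in Gaussian space evenness doubles the spectral gap. Estimates for the Hessian of a Brenier map obtained by differentiating the Monge--Amp\`ere equation twice go back to Caffarelli \cite{C}; integrated versions appear in \cite{Ko,KlKo}. Gaussian transport was recently applied to the slicing problem, including its even case, by Kipp and Milman \cite{KM}; see also \cite{O}.

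Section~\ref{sec:brenier} collects the consequences of log-concavity. In Section~\ref{sec:stein} we construct the kernel and estimate it.

\section{The Hessian of the Brenier map}\label{sec:brenier}

\subsection{Notation}
Convolve the law of $X$ with a centred Gaussian of covariance $\delta I$, multiply the density by $e^{-\delta|x|^2/2}$, and restore isotropy. The fourth moments converge as $\delta\to0$. We may therefore assume that the law $\mu$ of $X$ has density $e^{-V}$, where $V$ is smooth and even and $\lambda^{-1}I\leq D^2V\leq\lambda I$ for some $\lambda>0$.

Let $T=\nabla\phi$ be the Brenier map from the standard Gaussian measure to $\mu$, and let $A=D^2\phi$. The map $T$ is smooth (see \cite{CF}), and it is odd by uniqueness. Caffarelli's contraction theorem \cite{C}, applied to $T$ and to its inverse, gives $\lambda^{-1/2}I\leq A\leq\lambda^{1/2}I$.

From now on, expectations are taken with respect to the Gaussian measure. For matrix fields we write
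\[
\Cov(M,M')=\E\tr\big[(M-\E M)(M'-\E M')^T\big],\qquad\Var M=\Cov(M,M),
\]
and $|\nabla M|^2=\sum_i\|\partial_iM\|^2$. An even field has no Hermite component of degree one. Hence
\begin{equation}\label{poincare}
\Var M\leq\tfrac12\,\E|\nabla M|^2\qquad\text{if $M$ is even.}
\end{equation}
Put $m_k=\E\tr A^k$, and define the positive semidefinite matrices
\[
Q_{kl}=\tr\big(A^{-1}\partial_kA\,A^{-1}\partial_lA\big),\qquad D=\E\sum_i(\partial_iA)^2 .
\]

\subsection{Consequences of log-concavity}

\begin{lemma}\label{bochner}
We have
\[
\tr D\leq\frac{m_2}{3},\qquad\E|\nabla(A^2)|^2\leq\frac45\,m_4,\qquad\|D\|^2\leq\frac{m_4}{5}.
\]
\end{lemma}

\begin{proof}
The Monge--Amp\`ere equation reads $\log\det A=V(T)-|x|^2/2+\text{const}$. Denote the entries of $A^{-1}$ by $A^{ij}$, sum over repeated indices, and let $\mathcal Lv=A^{ij}\partial_{ij}v-(\partial_iV)(T)\,\partial_iv$. Differentiating the equation once shows that $\E[v\mathcal Lv']=-\E[A^{ij}\partial_iv\,\partial_jv']$ for compactly supported $v$. Differentiating it twice gives
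\[
\mathcal LA=Q+A\,D^2V(T)\,A-I\geq Q-I .
\]
Let $M$ be a constant positive semidefinite matrix or a power of $A$, and let $\zeta$ be a smooth cutoff function. Multiply by $\zeta^2M$, take the trace and integrate:
\[
\E\,\zeta^2\big[\tr(MQ)+A^{ij}\tr(\partial_iM\,\partial_jA)\big]\leq\E\,\zeta^2\tr M-2\,\E\,\zeta A^{ij}\,\partial_i\zeta\,\tr(M\partial_jA).
\]
For $M=I$ we have $\tr Q\geq\lambda^{-1}|\nabla A|^2$, so the Cauchy--Schwarz inequality shows that $\E|\nabla A|^2<\infty$. We may then let $\zeta\to1$ with $\nabla\zeta\to0$ uniformly, and obtain
\begin{equation}\label{test}
\E\big[\tr(MQ)+A^{ij}\tr(\partial_iM\,\partial_jA)\big]\leq\E\tr M .
\end{equation}

At a given point, choose an orthonormal basis in which $A$ is diagonal with entries $a_i$. Let $\phi_{ijk}$ be the third derivatives of $\phi$ in this basis; they are symmetric in $i,j,k$. For $M=A^m$, the bracket in \eqref{test} equals
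\[
\sum_{i,j,k}\frac{\phi_{ijk}^2}{a_ia_ja_k}\sum_{r=0}^ma_j^r\,a_k^{m+1-r}.
\]
Each monomial may be replaced by its symmetrization in $a_i,a_j,a_k$, so Muirhead's inequality applies. For $m=2$, the three exponent vectors majorize $(1,1,1)$. For $m=4$, the five exponent vectors majorize $(3,1,1)$, which in turn majorizes $(2,2,1)$. Therefore
\begin{equation}\label{muirhead}
\E\sum\phi_{ijk}^2\leq\frac{m_2}{3},\qquad\E\sum\phi_{ijk}^2\,a_ia_j\leq\E\sum\phi_{ijk}^2\,a_i^2\leq\frac{m_4}{5}.
\end{equation}
The first of these is the first claim. The second claim follows from
\[
|\nabla(A^2)|^2=\sum(a_i+a_j)^2\phi_{ijk}^2\leq4\sum a_i^2\phi_{ijk}^2 .
\]

For the third claim, let $v_{ij}$ be the vector $(\phi_{ijk})_k$. Then $\sum_i(\partial_iA)^2=\sum_{i,j}v_{ij}v_{ij}^T$ and $Q=\sum_{i,j}v_{ij}v_{ij}^T/(a_ia_j)$. By the Cauchy--Schwarz inequality,
\[
\|D\|^2=\E\sum_{i,j}\langle Dv_{ij},v_{ij}\rangle\leq\big(\E\tr(D^2Q)\big)^{1/2}\Big(\E\sum\phi_{ijk}^2\,a_ia_j\Big)^{1/2}.
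\]
The first factor is at most $\|D\|$, by \eqref{test} with $M=D^2$. The second is at most $(m_4/5)^{1/2}$, by \eqref{muirhead}.
\end{proof}

\section{A Stein kernel and its norm}\label{sec:stein}

\subsection{Hermite expansions}
Let $A=\sum_kA_k$ be the expansion of $A$ into Hermite components, where only even $k$ occur. Then $A_k$ is the derivative of the component of $T$ of degree $k+1$. Let $B_k=\E A_k^2$, a positive semidefinite matrix. By orthogonality and isotropy,
\begin{equation}\label{hermite}
\E A^2=\sum_kB_k,\qquad D=\sum_kkB_k,\qquad I=\E\,TT^T=\sum_k\frac{B_k}{k+1}.
\end{equation}

\begin{lemma}\label{square}
We have $\tr D\leq\frac38\,d$ and $\Var(A^2)\leq\frac{45}{52}\,d$.
\end{lemma}

\begin{proof}
Let $B=\E A^2-I=\sum_k\frac{k}{k+1}B_k$. Since $k=1$ does not occur, $0\leq B\leq D/3$. By Lemma~\ref{bochner},
\[
3\tr D\leq m_2=d+\tr B\leq d+\tfrac13\tr D .
\]
Hence $\tr D\leq3d/8$ and $\tr B\leq d/8$. Also $\|B\|^2\leq\|D\|^2/9\leq m_4/45$.

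By \eqref{poincare} and Lemma~\ref{bochner}, $\Var(A^2)\leq2m_4/5$. Thus
\[
m_4=\|I+B\|^2+\Var(A^2)\leq\frac54\,d+\frac{m_4}{45}+\frac{2m_4}{5}.
\]
This gives $m_4\leq225d/104$, and so $\Var(A^2)\leq45d/52$.
\end{proof}

\subsection{The kernel}
Define
\[
U(x)=\int_0^1\E A\big(tx+\sqrt{1-t^2}\,G\big)\,dt=\sum_k\frac{A_k(x)}{k+1}.
\]
This field is symmetric, even and bounded, and it belongs to the Gaussian Sobolev space $W^{1,2}$. Comparing Hermite coefficients, we get for all scalar $v$ and matrix valued $M$ in $W^{1,2}$ that
\begin{equation}\label{resolvent}
\E[T_iv]=\E\sum_jU_{ij}\partial_jv,\qquad
\E\tr(UM)+\E\sum_i\tr(\partial_iU\,\partial_iM)=\E\tr(AM).
\end{equation}

The $H^{-1}$ inequality of Barthe and Klartag \cite{BK} states the following for a log-concave probability measure $\mu$. If $f$ is locally Lipschitz, $f,\partial_if\in L^2(\mu)$, and $\int\partial_if\,d\mu=0$ for all $i$, then
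\[
\Var_\mu f\leq\sum_i\|\partial_if\|_{H^{-1}(\mu)}^2 .
\]
Here $\|g\|_{H^{-1}(\mu)}$ is the supremum of $\int gh\,d\mu$ over locally Lipschitz $h\in L^2(\mu)$ with $\int|\nabla h|^2d\mu\leq1$.

The first identity in \eqref{resolvent}, with $v=h\circ T$, gives $\int x_ih\,d\mu=\E\sum_j(UA)_{ij}(\partial_jh)(T)$. Taking $f=|x|^2$, we conclude that
\begin{equation}\label{reduction}
\Var|X|^2\leq4\,\E\|UA\|^2 .
\end{equation}
By \eqref{hermite}, $\E[UA]=I$. Define $\alpha,\nu\geq0$ by
\[
\Var(UA)=\alpha d,\qquad\Var(U^2)=\nu^2d,
\]
so that $\E\|UA\|^2=(1+\alpha)d$.

\begin{lemma}\label{system}
We have
\[
\alpha\leq\frac1{12}+\sqrt{\frac{45}{52}}\;\nu\qquad\text{and}\qquad\frac52\,\nu^2\leq\frac1{24}+\nu\sqrt\alpha .
\]
\end{lemma}

\begin{proof}
Let $B$ be as in the proof of Lemma~\ref{square}, and let
\[
B'=I-\E U^2=\sum_k\frac{k}{(k+1)^2}B_k\geq0 .
\]
For $k\geq2$ we have $1/(k+1)^2\leq1/9$ and $k/(k+1)^2\leq2/9$. Hence Lemma~\ref{square} gives
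\[
\tr B'\leq\frac{\tr D}{9}\leq\frac d{24},\qquad
\tr(B-B')=\sum_k\frac{k^2}{(k+1)^2}\tr B_k\leq\frac{2\tr D}{9}\leq\frac d{12}.
\]
Since $\tr(BB')\geq0$,
\[
(1+\alpha)d=\E\tr(A^2U^2)=\tr\big[(I+B)(I-B')\big]+\Cov(A^2,U^2)\leq d+\frac d{12}+\sqrt{\frac{45}{52}}\;\nu d .
\]
This is the first inequality.

For the second, take $M=U^3$ in \eqref{resolvent}. In a basis in which $U$ is diagonal with entries $u_j$,
\[
\tr\big(\partial_iU\,\partial_i(U^3)\big)=\sum_{j,k}(u_j^2+u_ju_k+u_k^2)(\partial_iU)_{jk}^2
\geq\frac34\sum_{j,k}(u_j+u_k)^2(\partial_iU)_{jk}^2=\frac34\|\partial_i(U^2)\|^2 .
\]
By \eqref{poincare}, the gradient term in \eqref{resolvent} is therefore at least $\frac32\nu^2d$. Moreover,
\[
\E\tr U^4=\|I-B'\|^2+\nu^2d,\qquad
\E\tr(AU^3)=\E\tr(UA\cdot U^2)\leq\tr(I-B')+\nu\sqrt\alpha\,d .
\]
Combining these three relations, we get
\[
\frac52\,\nu^2d\leq\tr(I-B')-\|I-B'\|^2+\nu\sqrt\alpha\,d\leq\tr B'+\nu\sqrt\alpha\,d ,
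\]
and $\tr B'\leq d/24$.
\end{proof}

\subsection{Proof of Theorem~\ref{even}}
The second inequality of Lemma~\ref{system} gives $\nu\leq\frac15\big(\sqrt\alpha+\sqrt{\alpha+5/12}\big)$. Since $\sqrt{45/52}<0.931$, the first one then gives
\[
\alpha\leq J(\alpha):=\frac1{12}+\frac{0.931}{5}\Big(\sqrt\alpha+\sqrt{\alpha+\tfrac5{12}}\Big).
\]
The function $J(\alpha)/\alpha$ is decreasing on $(0,\infty)$, and
\[
J(0.36)<0.0834+0.1862\,(0.6+0.882)<0.36 .
\]
Hence $\alpha<0.36$, and \eqref{reduction} yields $\Var|X|^2\leq4\cdot1.36\,d=\frac{136}{25}\,d$. \qed

\end{document}
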